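# Irreducible degenerations of spectral curves in arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in every rank, the irreducible stable limits of smooth spectral curves are exactly the iterated spectral curves. We then prove a purity theorem for arbitrary families of reduced curves: the geometric genus drops in codimension at most the genus of the vanishing tail, or in codimension one if that tail is rational. With it we solve the Severi problem for the $\mathrm{GL}(k,\mathbb C)$-Hitchin base over every non-hyperelliptic curve, in all ranks and all genera. The resulting classification fails for every hyperelliptic curve.

## 1. Introduction

Let $X$ be a smooth complex projective curve of genus $g\ge2$ with canonical bundle $K$. A point $q$ of the Hitchin base $\mathbb A_k=\bigoplus_{i=1}^kH^0(X,K^i)$ defines a spectral curve $\Sigma_q$ of arithmetic genus $\hat g=k^2(g-1)+1$ in the total space $S$ of $K$.

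Horn and Möller [HM] ask which stable curves are limits of smooth spectral curves, and they treat $k=2$ using strata of quadratic differentials. In higher rank no such strata are available, and spectral curves acquire arbitrary planar singularities and multiple components. We describe the irreducible degenerations in every rank.

**Limits of spectral curves.** A spectral curve of rank $n$ over a Gorenstein curve $C$ is the zero locus, in the total space of $\omega_C$, of a polynomial $w^n+c_1w^{n-1}+\dots+c_n$ with $c_i\in H^0(\omega_C^i)$. An *iterated spectral curve* of rank $k$ is the top of a tower $Y_r\to\dots\to Y_0=X$ of spectral curves whose ranks have product $k$.

**Theorem 1.1.** *An irreducible stable curve is a limit of smooth spectral curves of rank $k$ over $X$ if and only if it is an iterated spectral curve of rank $k$ over $X$. In particular, for $k$ prime every irreducible limit is itself a spectral curve.*

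**Purity of the genus drop.** To produce degenerations of curves that are already singular we need the following general result.

**Theorem 1.2.** *Consider a flat deformation of a reduced curve singularity over a reduced irreducible germ $(T,0)$. Let $Z\subset T$ be the locus where the total $\delta$-invariant exceeds its generic value. Suppose that the normalization of the general fiber has a connected component of genus $\gamma$ that is not a disc. Then*
$$\dim Z\ \ge\ \dim T-\max(1,\gamma).$$

No versality is assumed. This matters because the Hitchin base is far from versal at deep singularities.

**The Severi problem.** Let $V_{k,h}\subset\mathbb A_k$ be the locus of integral spectral curves of geometric genus $h$. Such a curve has a normalization $Y$, and the ramification divisor of $\pi:Y\to X$ has degree $2m$, where
$$m=h-1-k(g-1).$$
The *type* of the curve is the maximal étale cover $X'\to X$ through which $\pi$ factors. We call the curve *primitive* if $X'=X$.

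**Theorem 1.3.** *Let $X$ be non-hyperelliptic. Every irreducible component of $V_{k,h}$ has dimension $h$, and its general member is nodal. The type defines a bijection from the set of components to the set of isomorphism classes of connected étale covers of $X$ whose degree $d$ satisfies*

- *$d=k$, if $m=0$;*
- *$d\mid k$, $d<k$ and $h\le k^2(g-1)/d+1$, if $m>0$.*

For example, if $k$ is prime then $V_{k,h}$ is irreducible for all $k(g-1)+1<h\le\hat g$. Example 7.2 shows that the hypothesis on $X$ is sharp.

**Comparison to earlier work.** The proof of Theorem 1.1 uses the approximate roots of Abhyankar and Moh [AM]. The smoothing of a tower follows a construction of Mori [Mo].

The proof of Theorem 1.2 is a local version of the arguments of Diaz [Di] and Looijenga [Lo] on complete subvarieties of $\mathcal M_g$. For versal deformations of planar singularities, Shevchishin [Sh] proved that nodal curves degenerate to curves with one more node.

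In rank two the nodal loci are the bases of Hitchin's subintegrable systems [Hi]. The Severi problem was solved for the plane by Harris [Ha], for Hirzebruch surfaces by Tyomkin [Ty], and for primitive classes on general abelian surfaces by Zahariuc [Za]. Bujokas [Bu] obtained a classification by étale covers on $E\times\mathbb P^1$, for $E$ elliptic and in a restricted range, by comparison with Hurwitz spaces. We use such a comparison for small $m$. For large $m$ we follow the strategy of Harris, degeneration and then monodromy, with Theorem 1.2 replacing his tangency conditions.

**What remains open.** We do not characterize the reducible stable limits, so Theorem 1.1 answers the question of [HM] only in part. We also do not classify the components of $V_{k,h}$ for hyperelliptic $X$.

## 2. Iterated spectral curves

In this section $X$ is arbitrary. Consider a tower with ranks $k_1,\dots,k_r$, and put $d_i=k_1\cdots k_i$. By adjunction, $\omega_{Y_i}$ is the pullback of $K^{d_i}$.

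Let $w_i$ be the tautological section of $K^{d_{i-1}}$, and give it weight $d_{i-1}$. Call a monomial $w^a$ *reduced* if $a_l<k_l$ for all $l$. The reduced monomials in $w_1,\dots,w_i$ have weights $0,\dots,d_i-1$, each occurring once. The curve $Y_r$ is given by equations
$$P_i=w_i^{k_i}+\sum_a c_{i,a}w^a=0,\qquad i=1,\dots,r, \tag{2.1}$$
where the sum runs over these monomials and the $c_{i,a}$ are pluricanonical forms on $X$.

*Proof of Theorem 1.1.* Suppose first that $Y=Y_r$ is stable. Deform (2.1) to
$$P_1=tw_2,\quad\dots,\quad P_{r-1}=tw_r,\quad P_r=0.$$
The terms of top weight vanish simultaneously only at $w=0$, so this complete intersection is finite and flat over $X\times\mathbb A^1$. For $t\ne0$, eliminating $w_2,\dots,w_r$ gives a spectral curve of rank $k$. It is stable for small $t$, and it is a limit of smooth spectral curves. Hence so is $Y$.

Conversely, let $P(\lambda)$ define a smooth spectral curve over $\mathbb C((t))$ whose stable model $\mathcal Y$ has irreducible special fiber $Y$. Rational curves map to points of $X$, so the limit as a stable map to $X$ has source $Y$. Thus $\pi:\mathcal Y\to X\times\operatorname{Spec}\mathbb C[[t]]$ is finite and flat.

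Let $L$ be the $t$-adic completion of the function field of the target, and trivialize $K$ at the generic point of $X$. Since $Y$ is integral, $P$ is irreducible over $L$ and its roots lie in an unramified extension. The Galois group permutes the roots transitively and isometrically.

Let $\rho_1>\dots>\rho_r$ be the distances between distinct roots. Let $d_{i-1}$ be the number of closed discs of radius $\rho_i$ that contain a root, and put $d_r=k$. The roots in each such disc fall into $k_i=d_i/d_{i-1}$ classes at mutual distance $\rho_i$.

Fix $i$, put $d=d_{i-1}$ and $n=k/d$, and call the discs $D_1,\dots,D_d$. Let $\phi$ be the approximate $n$-th root of $P$, that is, the unique monic polynomial of degree $d$ with $\deg(P-\phi^n)<k-d$. Its coefficients are weighted homogeneous polynomials in those of $P$. So $\phi(\lambda)$ is a section of $\pi^*K^d$ on the generic fiber.

We claim that $\phi$ has one root in each $D_a$. Start with any monic $\psi$ of degree $d$ over $\overline L$ that has a root $\mu_a$ in each $D_a$. On $D_a$ we have
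$$|\psi(\lambda)-\psi(\lambda')|=c\,|\lambda-\lambda'|,\qquad c=\prod_{a'\ne a}\operatorname{dist}(D_a,D_{a'}), \tag{2.2}$$
and $c$ is independent of $a$ by transitivity. Thus on every disc $\psi$ has sup norm $M=c\rho_i$, and $P$ has sup norm $M^n$.

The Lagrange polynomial for $\mu_a$ reduces to $1$ on $D_a$ and to $0$ on the other discs. Therefore, if $f=\psi f_1+b$ with $\deg b<d$, the sup norms on $\bigcup D_a$ satisfy $\|b\|\le\|f\|$ and $\|f_1\|\le\|f\|/M$.

Expand $P=\psi^n+b_1\psi^{n-1}+\dots+b_n$ with $\deg b_l<d$. Dividing $n-1$ times gives $\|b_1\|\le M$. On each disc, $b_1$ differs from a constant by a function of norm less than $M$. So $\psi+b_1/n$ again has one root in each disc. As long as $b_1\neq0$, replacing $\psi$ by $\psi+b_1/n$ lowers $\deg(P-\psi^n)$. The process ends at $\phi$, which proves the claim.

Write $M=|t|^\beta$ with $\beta\in\mathbb Z$. Then $w_i=t^{-\beta}\phi(\lambda)$ is regular on the normal surface $\mathcal Y$. The roots of $P$ correspond to the geometric points of $Y$ over the generic point of $X$. By (2.2), the reduction of $w_i$ is constant on each of the $d_i$ classes and separates the $k_i$ classes within one disc. By induction, the reduced monomials in $w_1,\dots,w_i$ give a basis of the functions on the $d_i$ classes.

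The map $\bigoplus_{j<k}K^{-j}\to\pi_*\mathcal O_{\mathcal Y}$ defined by all reduced monomials is therefore an isomorphism at the generic point of the special fiber. It is also an isomorphism on the generic fiber, since the monomial of weight $j$ is a polynomial of degree $j$ in $\lambda$ with constant leading coefficient. Its determinant vanishes on no divisor, so it is an isomorphism.

Consequently the reduced monomials in $w_1,\dots,w_i$ span a subbundle of $\pi_*\mathcal O_Y$. This subbundle contains $w_i^{k_i}$ generically, hence everywhere. This gives equations (2.1) for $Y$. ∎

**Remark 2.1.** Reducible limits over a fixed curve are delicate already in rank two. Suppose that $g\ge3$ and that $X$ carries a non-square quadratic differential with a single zero. Attach any smooth tail $y^2=p(z)$ with $\deg p=4g-4$ to its canonical double cover. The result carries a compatible twisted differential. These curves depend on $4g-6$ parameters, whereas the limits of spectral curves over $X$ depend on at most $3g-4$. For such $X$, the criterion of [HM, Theorem 4.1] has to be read with the base curve allowed to vary in the smoothing.

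## 3. Nodal spectral curves

In this section we collect the deformation theory we need. From now on $X$ is non-hyperelliptic, so $g\ge3$. A smooth curve $Y$ dominating $X$ is then non-hyperelliptic too, since a pencil of degree two would push forward to one on $X$. Thus $K_Y$ is very ample.

We use Teissier's theorem [Te, CL]: a flat family of reduced curves with constant $\delta$-invariant over a normal base has a simultaneous normalization. It shows in particular that the type is constant on each component of $V_{k,h}$.

We call the components of the varieties $V_{k,h}$ *Severi components*. A *stratum* is the set of reduced curves $\Sigma_1+\dots+\Sigma_c$ with $\Sigma_a$ in given Severi components $V_a$. Its *genus* is $\sum h_a$. It is *étale* if all $m_a=0$.

**Spaces of maps.** Let $\mathcal H$ be the stack of smooth connected degree $k$ covers of $X$ of genus $h$. It is smooth of dimension $2m$. Let $\mathcal V\to\mathcal H$ parametrize the pairs $f=(\pi,\lambda):Y\to S$ with $\lambda\in H^0(Y,\pi^*K)$.

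The stack $\mathcal V$ is cut out in the Hodge bundle by $2m$ equations, which say that $\lambda$ vanishes on the ramification divisor $R$. So all its components have dimension at least $h$. The open part $\mathcal V^\circ$, where $f$ is birational onto its image, maps bijectively to $V_{k,h}$.

**Proposition 3.1.**

1. *$\mathcal V^\circ$ has pure dimension $h$ and is smooth in codimension one.*
2. *The general member of a Severi component is nodal. Its normalization is simply branched over $X$, and no branch point is fixed.*
3. *The dimension of a stratum equals its genus, and its general member is nodal.*

*Proof.* The tangent space at $f$ is $H^0(N_f)$. Since $K_S$ is trivial, $N_f/\mathrm{torsion}=K_Y(-E)$, where $E$ is the zero divisor of $df$. By the Arbarello–Cornalba lemma [ACG, Ch. XXI, §9], a subvariety of $\mathcal V^\circ$ with general point $f$ has dimension at most $h^0(K_Y(-E))$.

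Hence all components have dimension $h$, with $E=0$ generically and $\deg E\le1$ in codimension one. For $\deg E\le1$ we have $h^0(N_f)=h$. This proves (1).

Near an immersion, evaluation at two distinct points of $Y$ is a submersion to $S^2$, because $K_Y$ is very ample. By generic smoothness, the branches of a general member meet transversally, and never over a Weierstrass point of $X$.

Let $p_1,p_2,p_3$ be distinct points over a non-Weierstrass point $x$. The characteristic polynomial over $\mathbb C(X)$ of a section of $\mathcal O(p_1+p_2+p_3)$ has coefficients in $H^0(\mathcal O(3x))=\mathbb C$. So the section is constant, and evaluation at the three points is a submersion to $S^3$. The locus of triple points over non-Weierstrass points thus has dimension at most $h+3-4<h$. The general member is therefore nodal.

The derivative of $\mathcal V\to\mathcal H$ at an immersion is the restriction $H^0(N_f)\to N_f|_R$. It surjects onto every subscheme of length at most two. Deformations that preserve the branching profile contribute only one dimension per branch point. This proves the rest of (2).

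For (3), translate the components independently by general elements of $H^0(X,K)$ and apply Bertini's theorem. ∎

For $q\in\mathbb A_k$, let $h_{\rm red}(q)$ be the sum of the geometric genera of the components of $(\Sigma_q)_{\rm red}$. By Proposition 3.1, an irreducible subvariety of $\mathbb A_k$ with general point $q$ has dimension at most $h_{\rm red}(q)$.

**Smoothing nodes.** Near an ordinary node $n$ of $\Sigma_q$, the nearby curves have the form $uv=s_n$. Let $t_n$ be the integral of the tautological form $\lambda$ over the vanishing cycle. Since $d\lambda$ is symplectic, Stokes' theorem shows that $t_n$ is a unit times $s_n$.

Suppose that $\Sigma_q$ is nodal with dual graph $\Gamma$. By Stokes' theorem again, the map $(t_n)$ takes values in $H_1(\Gamma,\mathbb C)$. Up to a constant, its derivative is the residue map
$$T_q\mathbb A_k=H^0(\omega_{\Sigma_q})\longrightarrow H_1(\Gamma,\mathbb C),$$
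which is surjective.

It follows that a set $I$ of nodes can be smoothed, keeping all others, exactly when $I$ is a union of cycles of $\Gamma$. These smoothings form a connected open piece of a stratum, which we denote by $V_I$. We record three consequences.

- Every stratum whose closure contains $q$ is one of the $V_I$.
- If $J\subset I$ are unions of cycles, then $V_J\subset\overline{V_I}$.
- If $I$ connects $\Gamma$, the type of $V_I$ is given by the image in $\pi_1(X)$ of the fundamental group of the partial normalization that retains the nodes in $I$.

**Standard components.** Let $X'\to X$ be connected and étale of degree $d$ and genus $g'$, with $k'=k/d\ge2$. Take a connected cyclic étale cover $Y_0\to X'$ of degree $k'$ with generator $\sigma$.

A general $\lambda\in H^0(K_{Y_0})$ maps $Y_0$ birationally onto a nodal spectral curve. Counting the zeros of the forms $\lambda-(\sigma^a)^*\lambda$ shows that $k'(k'-1)(g'-1)$ of the nodes join points in the same fiber over $X'$. Choose a set $I$ of $m\geq1$ of these, including one that joins a point $p$ to $\sigma p$. Then $V_I$ is a Severi component of type $X'$, and we call it *standard*. Its closure contains a Severi component of genus $h-1$ and an étale Severi component.

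The inequality $m\le k'(k'-1)(g'-1)$ is equivalent to $h\le k^2(g-1)/d+1$. It is also necessary, since a curve of type $X'$ is birational to a spectral curve of rank $k'$ over $X'$.

For $m=0$, the curves of type $X'$ are parametrized by a non-empty open subset of $H^0(K_{X'})$. For $m>0$, they are parametrized by an open subset of the primitive locus over the non-hyperelliptic curve $X'$. So Theorem 1.3 reduces to the irreducibility of the primitive locus.

## 4. Purity of the genus drop

In this section we prove Theorem 1.2. We construct a function of small degree on the vanishing tail and force too many of its critical values to coincide.

*Proof of Theorem 1.2.* We may assume $T$ normal. By Teissier's theorem, the topological type of the normalized fiber is constant off $Z$. The normalized central fiber is a union of discs, so $0\in Z$.

Suppose the inequality fails. Cut $T$ by $\dim Z$ suitable functions, take an irreducible component and normalize. This reduces us to the case
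$$Z=\{0\},\qquad \dim T>\max(1,\gamma).$$
Put $T^*=T\setminus\{0\}$.

*Closing up the fibers.* Choose a finite projection $x$ from the family to a disc, such that the central fiber is unramified away from $x=0$. The branch points of the other fibers tend to $0$ with $t$. Extend the given component of the normalized fiber to a cover of $\mathbb P^1$ with no further finite branch points. This gives a smooth proper family $C_t$ of genus $\gamma$ over $T^*$.

Each boundary circle yields a section over $x=\infty$, with a coordinate $w=x^{1/e}$. Fix one section, denoted $\infty$. For every $r>0$, the disc $\{|w|>r\}$ embeds in $C_t$ once $t$ is small. Let $C_t(r)$ be its complement.

*A function of small degree.* Let $n\le\gamma+1$ be the smallest positive pole order at $\infty$ of a function regular elsewhere, for general $t$. Then $n\le\dim T$. Let $W\subset T^*$ be the analytic set where a smaller positive order occurs. It is empty if $\gamma=0$.

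If the divisorial part of $W$ accumulates at $0$, its closure is analytic by the Remmert–Stein theorem. In that case replace $T$ by the normalization of one of its branches at $0$. This lowers $\dim T$ by one and $n$ by at least one, and $n\ge2$ still holds because $\gamma\geq1$. After finitely many steps, $W$ has codimension at least two and $\dim T\ge\max(n,2)$.

Off $W$ there is a unique function $\varphi_t=w^n+\cdots$ on $C_t$ that has no other pole and has zero constant term in $w$. It depends holomorphically on $t$. By Hartogs' theorem it extends across $W$, and on each disc $\{|w|>r\}$ it extends to $t=0$.

The limit $\varphi_0$ is holomorphic on $\mathbb C^*$. It is bounded near $w=0$ by the maximum principle on $C_t(1)$. Hence it is a monic polynomial of degree $n$, vanishing at $0$ to some order $n'$ with $1\le n'\le n$.

*The case $\gamma=0$.* Here $\varphi_t$ is an isomorphism and $\varphi_0=w$. The component is not a disc, so there is a second section over $x=\infty$. On a fixed coordinate disc around it, $\varphi_t$ tends to zero by the maximum principle. The derivative of $\varphi_t$ at that section is then a nowhere vanishing holomorphic function on $T^*$ that tends to zero. This is impossible in dimension at least two.

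*The case $\gamma\ge1$.* Choose $r$ so small that $\varphi_0\varphi_0'$ has no zero in $0<|w|\le r$. For small $t$, the function $\varphi_t$ takes each small value exactly $n'$ times on $C_t(r)$.

The form $d\varphi_t$ has $2\gamma+n-1$ zeros, of which $n-n'$ lie in $\{|w|>r\}$. So $2\gamma+n'-1\ge n'$ of them lie in $C_t(r)$. For any $r'<r$ they lie in $C_t(r')$ once $t$ is small. By the maximum principle, their critical values tend to zero.

Let $\Pi_t(v)$ be the monic polynomial with these critical values as roots. It is holomorphic on $T$, and $\Pi_0$ is a power of $v$. The set of $(t,v)$ at which $\Pi_t$ vanishes to order at least $n'$ is given by $n'$ equations and contains $(0,0)$. Its dimension there is at least $\dim T+1-n'\ge1$, so it contains points with $t\ne0$ and $v$ small. But a fiber of length $n'$ carries ramification at most $n'-1$. This is a contradiction. ∎

## 5. Covers with few branch points

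In this section we settle the cases that start the induction. We use the theorem of Gabai and Kazez [GK], in the form stated in [Bu, §1.1]: the Hurwitz space of primitive simply branched covers of a fixed curve, of given degree and genus, is connected.

**Proposition 5.1.** *The primitive locus in $V_{k,h}$ is irreducible if $1\le m<(k-1)(g-1)$, and also if $1\le m\le k$.*

*Proof.* Assume the first inequality. Restrict $\mathcal V$ to the connected stack of primitive simply branched covers. By Proposition 3.1, no primitive component is lost.

Such a cover has no proper intermediate cover. So $f$ fails to be birational only if $\lambda$ is pulled back from $X$. These pairs form an irreducible locus of dimension
$$2m+g=h-\bigl((k-1)(g-1)-m\bigr)<h.$$
Hence the restriction of $\mathcal V$ is a local complete intersection of pure dimension $h$.

It is smooth at the general point of the locus just described, because $\mathcal V$ is a vector bundle over a dense open subset of $\mathcal H$. By Proposition 3.1 and Serre's criterion, it is normal. It is connected, since its fibers are vector spaces. So it is irreducible.

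The second inequality implies the first unless $(k,g,m)=(2,3,2)$. In that case the discriminant lies in $H^0(K^2(-2D))$ for an effective divisor $D$ of degree two. This space has dimension two, except for the finitely many $D$ with $2D\sim K$, where it has dimension three. Each Severi component gives a four-dimensional family of discriminants, so there is only one. ∎

**Corollary 5.2.** *Let $V$ be a Severi component with $m\ge1$ whose type has degree $d$. If $m<k$ or $m\le k/d$, then $V$ is standard.*

*Proof.* Apply Proposition 5.1 over $X'$, using $(k'-1)(g'-1)=(k-d)(g-1)\ge k$. ∎

## 6. The boundary of a Severi component

The goal of this section is to show that a Severi component $V\subset V_{k,h}$ with $m\ge1$ has a stratum of genus $h-1$ in its closure. The main difficulty is to exclude non-reduced limits.

### 6.1 Recording the branch divisor

Let $G\subset\mathbb A_k\times X^{(2m)}$ be the closure of the graph of the branch divisor on a dense open subset of $V$. Let $T\to G$ be a finite surjection from a normal variety, with projections
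$$q:T\to\mathbb A_k,\qquad B:T\to X^{(2m)}.$$
Let $\mathcal Y\to X\times T$ be the normalization of the pulled back spectral curve.

Choose $T$ so that this cover splits generically over $\{x_i\}\times T$ for $2m+1$ fixed points $x_i$. Then it is étale off the divisor $B$. Indeed, if $x\notin B_t$, choose a simply connected neighborhood of $x$ that contains some $x_i$ and whose closure avoids $B_t$. Over it the cover is trivial for general parameters near $t$, hence trivial by normality.

For every $t\in T$, completing the étale cover of $X\setminus B_t$ gives a smooth, possibly disconnected curve $Y_t$. It maps to $S$ with image cycle $\Sigma_{q(t)}$.

For a point $P\in\mathcal Y$ over $t$, a nearby general fiber meets a small neighborhood of $P$ in a bordered surface $F_P$, the *piece* at $P$. Its boundary circles correspond to the points of $Y_t$ over $P$. It is connected: monodromy in the parameter permutes its components transitively because $\mathcal Y$ is normal, and it fixes each boundary circle.

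The general fiber is obtained from $Y_t$ by removing discs and gluing in the pieces. Let $h_a$ be the genera of the components of $Y_t$, let $\gamma(t)$ be the total genus of the pieces, and let $\beta(t)$ be the first Betti number of the gluing graph. Then
$$h=\sum h_a+\gamma(t)+\beta(t). \tag{6.1}$$

Let $k-e$ be the degree of $(\Sigma_{q(t)})_{\rm red}$ over $X$. The Riemann–Hurwitz formula gives
$$\sum h_a\ \ge\ h_{\rm red}(q(t))+e(g-1). \tag{6.2}$$
Equality forces each component of the reduced curve to be dominated by a single component of $Y_t$, étale over its normalization.

Call $t$ *regular* if all pieces are discs. Equivalently, $B_t$ is the branch divisor of $Y_t$. Let $Z\subset T$ be the set of points that are not regular.

To apply Theorem 1.2, choose a holomorphic function near $P$ that separates the sheets over a general point of $X\times\{t\}$. Its characteristic polynomial defines a flat family of reduced plane curves, normalized by the corresponding parts of the curves $Y_{t'}$. The degree of the discriminant is constant. So the $\delta$-invariant jumps exactly where the branch divisor loses degree.

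Hence the constructible set $Z$ is closed. Moreover, for every irreducible subvariety $T'\not\subset Z$ and every $t\in T'\cap Z$,
$$\dim_t(T'\cap Z)\ \ge\ \dim T'-\max(1,\gamma(t)). \tag{6.3}$$

### 6.2 Excluding multiple components

The map $q$ is finite over the reduced locus, since $B_t$ is bounded by the discriminant. Elsewhere it may contract subvarieties, and the next lemma controls this.

**Lemma 6.1.** *Let $T'\subset T$ be closed, irreducible and generically finite over its image in $\mathbb A_k$. Let $j$ be the generic multiplicity of a point $x\in X$ in $B$ along $T'$, and suppose the multiplicity is larger at $t\in T'$. Then there is a prime divisor $T''\subset T'$, generically finite over its image, with $B\ge(j+1)x$ on $T''$ and $q(t)\in q(T'')$.*

*Proof.* The divisor $(j+1)x+X^{(2m-j-1)}$ is ample on $jx+X^{(2m-j)}$. Its pullback to the normalization of $T'$ is an effective $q$-ample Cartier divisor that meets the fiber over $q(t)$. By the negativity lemma [KM, Lemma 3.39], a non-zero effective exceptional divisor is never relatively nef. Apply this to the Stein factorization of $q$ near $q(t)$. ∎

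**Proposition 6.2.** *Let $Z_0$ be a component of $q(Z)$ whose general member is not a proper multiple of an integral curve. Then $\dim Z_0=h-1$, and its general member is reduced.*

*Proof.* Let $q_0\in Z_0$ be general, with $e$ as in (6.2). Choose $x\in X$ over which $(\Sigma_{q_0})_{\rm red}$ is étale. At a regular point with image near $q_0$, the cover has at least $k-e$ points over $x$. So $x$ has multiplicity at most $e$ in $B$ there.

Starting from $T_0=T$, we construct subvarieties $T_i$ of dimension $h-i$, generically finite over their images, with $q_0\in q(T_i)$ and $B\ge ix$ on $T_i$. As long as $T_i\not\subset Z$ we have $i\le e$. If the fiber of $T_i$ over $q_0$ has positive dimension, it meets the ample divisor of Lemma 6.1, and that lemma gives $T_{i+1}$. So for some $j\le e$ one of two things happens.

- We reach $T_{j+1}\subset Z$. Then $\dim Z_0\ge h-j-1$, and we take any $t\in T_{j+1}$ over $q_0$.
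- The fiber of $T_j\not\subset Z$ over $q_0$ is finite. It contains a point $t\in Z$. For $e=0$ this holds because $T_j=T$. For $e>0$ it holds because the support of $\Sigma_{q_0}$ is reducible, so every $Y_t$ is disconnected. We apply (6.3) at $t$.

In both cases $B_t\ge jx$, and with $\gamma=\gamma(t)$ and $\beta=\beta(t)$ we obtain
$$h-j-\max(1,\gamma)\ \le\ \dim Z_0\ \le\ h_{\rm red}(q_0)\ \le\ h-\gamma-\beta-e(g-1). \tag{6.4}$$

Suppose $e\ge1$. Since $g\ge3$ and $j\le e$, this forces $e=j=1$, $\gamma=\beta=0$ and equality in (6.2). Then $Y_t$ is étale over $x$ although $x\in B_t$, so some piece over $x$ is not a disc. It has genus zero, hence at least two boundary circles. These lie over a smooth point of the reduced curve, hence on a single component of $Y_t$. This contradicts $\beta=0$.

Thus $e=j=0$. If $\gamma\ge1$, then (6.4) gives $\dim Z_0=h_{\rm red}(q_0)$. So $Z_0$ is the closure of a stratum, and $\Sigma_{q_0}$ is nodal. All pieces are then discs or annuli, a contradiction. Hence $\gamma=0$ and $\dim Z_0=h-1$. ∎

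**Lemma 6.3.** *If $m\ge k$, then $q(Z)$ has a component as in Proposition 6.2.*

*Proof.* Fix any $x\in X$. We construct a chain $T_i$ as before, without prescribing $q_0$. If $T_i\not\subset Z$, then $i\le k-1$.

In that case $B$ is not constant on $T_i$. Otherwise the general members would come from finitely many covers, and Clifford's theorem would give
$$h-i\le h^0(Y,\pi^*K)\le k(g-1)+1=h-m.$$

By construction, the image of $T_i$ in $G$ is invariant under the action of $\mathbb C^*$, which contracts $\mathbb A_k$ to the origin. So $B(T_i)$ is complete. It has positive dimension and therefore meets the ample divisor of Lemma 6.1, and the chain continues.

The chain ends with $T_i\subset Z$ for some $i\le k$. Thus $q(Z)$ has a component of dimension at least $h-k$. Suppose its general member is a proper multiple of an integral curve. Then $e\ge k/2$, so $e(g-1)\ge k$. By (6.1) and (6.2), every $t$ over that member has $Y_t$ connected and $\gamma=\beta=0$. Such a $t$ is regular, a contradiction. ∎

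### 6.3 Lowering the genus

The divisor we have found may consist of degenerations of compact type. One more argument is needed to pinch a non-separating cycle.

**Proposition 6.4.** *If $m\ge1$, then $\overline V$ contains a stratum of genus $h-1$. Consequently, the closure of every Severi component contains an étale stratum.*

*Proof.* The second claim follows by applying the first repeatedly to the factors of a stratum. For the first we use induction on $h$. By Corollary 5.2 we may assume $m\ge k$.

Take $Z_0$ from Lemma 6.3. Its general member is reduced and has $h_{\rm red}\in\{h-1,h\}$. In the first case we are done.

In the second case, $Z_0$ is the image of a prime divisor $\widetilde Z\subset\overline{V_1}\times\dots\times\overline{V_c}$ with $\sum h_a=h$. Then $m=\sum m_a+c-1$. Since $c\le k\le m$, we may assume $m_1\ge1$.

*The shape of $\widetilde Z$.* Over a general point of $Z_0$ we have $\gamma=\beta=0$. Some piece has at least two boundary circles, and these lie on distinct components. That piece is not the smoothing of an ordinary node. If it were, $\lambda$ would have non-zero period over its core, which is a separating curve. So either three components pass through one point, or two components meet non-transversally.

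The group $A=H^0(X,K)^c$ translates the components, and a general translate has neither property. Therefore $\widetilde Z$ is not $A$-invariant, and it meets a general orbit in a hypersurface.

On a general orbit the components are immersed and have disjoint branch loci. So tangencies occur only between unramified branches. For given branches over a given $x\in X$, a triple point or a tangency amounts to two independent affine linear conditions on the $1$-jets at $x$ of the translating forms.

Hence $x$ must vary along the hypersurface. It follows that, over every $x$ outside the branch loci, $\widetilde Z$ contains one of these affine subspaces of codimension two in the orbit.

*An ordinary node.* By induction, $\overline{V_1}$ contains a nodal curve $\Sigma_1'$ with $h_{\rm red}=h_1-1$. Take a sequence of general tuples converging to $(\Sigma_1',\Sigma_2,\dots,\Sigma_c)$, and take $x$ general. After passing to a subsequence, a fixed node $n$ of $\Sigma'_1$ is smoothed along the sequence, and the affine subspaces over $x$ converge. Their limit lies in $\widetilde Z$.

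The limit is invariant under translating the first component by $H^0(K(-2x))$. Since $x$ is general, these forms do not all vanish at the point of $X$ below $n$. So we can move $n$ off the other components. We obtain a point of $\overline V$ whose curve has an ordinary node $n$, and near which $t_n$ does not vanish identically on $\overline V$.

On a suitable local branch of $\overline V$, the zero set of $t_n$ has dimension $h-1$. Each of its points lifts to some $t\in T$ at which the piece at $n$ is an annulus with non-zero period. So $\beta(t)\ge1$, and (6.1) and (6.2) give $h_{\rm red}+e(g-1)\le h-1$. By the dimension bound, this zero set contains an open subset of a stratum of genus $h-1$. ∎

## 7. Monodromy and the classification of components

Let $V^*$ be the primitive Severi component with $m=k$. It exists for $k\geq2$ and is unique by Proposition 5.1. We show that every primitive component with $m>k$ is obtained from it by smoothing nodes, and that the choice of nodes does not matter.

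**Proposition 7.1.** *The monodromy group of the nodes over the nodal locus of $V^*$ is the full symmetric group.*

*Proof.* Consider the union of the graphs of general forms $\lambda_1,\dots,\lambda_k\in H^0(X,K)$. Let $N_{ab}$ be the set of the $2g-2$ nodes joining the components $a$ and $b$. Let $I$ be a cycle of length $k$ through all components. Then $V_I=V^*$.

By the uniform position theorem [ACGH, Ch. III, §1], the monodromy of these split curves surjects onto the symmetric group of each $N_{ab}$. A small loop around the locus where $\lambda_a-\lambda_b$ has a double zero gives a transposition in $N_{ab}$ and acts trivially elsewhere. So the monodromy is the full product of these symmetric groups.

Loops that fix the nodes in $I$ can be pushed into $V_I$. Hence the monodromy of $V^*$ contains all permutations of each set $N_{ab}\setminus I$. This finishes the case $k=2$.

For $k\ge3$, let $n\in I\cap N_{ab}$ and $l\ne a,b$. Specialize to a split curve whose only non-nodal singularity is an ordinary triple point of the components $a,b,l$. By the preceding paragraphs we may arrange that the colliding nodes are $n$ and two nodes outside $I$.

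We claim that $\mathbb A_k$ maps submersively to the product of the versal deformation spaces of all singularities other than the nodes in $I\setminus\{n\}$. The partial normalization that retains only those nodes is connected. Therefore $H^0(\omega_\Sigma)$ surjects onto the quotient by its conductor. At a node the conductor equals the Jacobian ideal. At the triple point the conductor is larger by one dimension, and this direction is supplied by translating the component $l$. This proves the claim.

We may thus realize the local family $(uv-s)(u+v-s')=0$ while keeping the remaining nodes outside $I$. For $s'\ne0$ and small $s\ne0$ the whole cycle $I$ is smoothed, so this family lies in $\overline{V^*}$. In it, the two intersection points of the line and the conic are exchanged by monodromy. This is a transposition of a node in $N_{al}\setminus I$ with a node in $N_{bl}\setminus I$.

These transpositions connect all the sets $N_{ab}\setminus I$. So the group is symmetric. ∎

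*Proof of Theorem 1.3.* By Section 3 and Proposition 5.1, it remains to show that there is at most one primitive component $V$ for each $m>k$.

By Proposition 6.4, we have $V=V_I$ for a set $I$ of nodes on the general curve of an étale stratum. Choose this stratum with the smallest number $c$ of components.

Suppose $c\ge2$. Then $I$ contains a simple cycle $J$ through $\ell\ge2$ components. Smoothing $J$ merges them into a factor $V'$ of $V_J$, of some rank $k'$ and with $m'=\ell$. The degree $d$ of its type divides the rank of each of the $\ell$ components, so $m'\le k'/d$. By Corollary 5.2, $\overline{V'}$ contains an étale Severi component. Then $\overline V$ contains an étale stratum with fewer components, a contradiction.

Thus $c=1$. All edges of the dual graph are loops, and $|I|=m>k$. The étale cover corresponds to a subgroup of index $k$ in $\pi_1(X)$, and each node in $I$ adds one generator. Since $V$ is primitive, at most $\log_2k$ of these nodes suffice to generate $\pi_1(X)$.

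Choose $J\subset I$ of size $k$ containing such nodes. Then $V_J=V^*$, so $V^*\subset\overline V$. Hence $V$ is obtained by smoothing $m-k$ nodes of a general curve in $V^*$. By Proposition 7.1, all choices of these nodes give the same component. ∎

**Example 7.2.** Let $X$ be the hyperelliptic curve $y^2=F(z)$ with $\deg F=2g+2$. For a root $z_0$ of $F$, consider the rank two spectral curves with discriminant
$$r(z)^2(z-a)(z-z_0)\,\frac{dz^2}{y^2},\qquad \deg r\le g-2 .$$
Their normalizations are branched at two points, so they are primitive of genus $2g$. Together with the trace they depend on $2g$ parameters. The bound $\dim V_{k,h}\le h$ from Section 3 holds for every $X$. So each of the $2g+2$ roots gives a different primitive component of $V_{2,2g}$. For $g=2$ these are the six Weierstrass lines in [HM, §5].
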